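\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
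\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\parskip=7pt
\parindent=0pt

\title[Automorphisms of $X_0(N)$ mod $p$]{Automorphisms of $X_0(N)$ mod $p$\\
{\scriptsize with applications to the ordinary locus and the semistable fiber}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every automorphism of $X_0(N)$ over $\overline\FF_p$ comes from the normalizer of $\Gamma_0(N)$, provided that $p\nmid N$, that $N$ is large, and that $p<N^{1-\eps}$. For prime $N$ it is enough that $N>1200p$. In particular, the theorem of Ogg and Kenku--Momose holds in each characteristic with finitely many exceptions. For $N>16900$ and every prime $p\ge5$ not dividing $N$, we also find all automorphisms of the ordinary locus of $X_0(N)$ and of the semistable curve $X_0(Np)$ modulo $p$. The main tool is a criterion for a curve to have at most one lifting together with its Frobenius correspondence.
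\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

A curve can acquire automorphisms when it is reduced modulo a prime. This paper asks whether that happens to the modular curves $X_0(N)$. We have three aims:
\begin{enumerate}
\item Determine the automorphism group of $X_0(N)$ in a characteristic $p\nmid N$ that is somewhat smaller than $N$.
\item Determine, with no upper bound on $p$, the automorphisms that preserve the supersingular points, and deduce the automorphism group of $X_0(Np)$ in characteristic $p$.
\item Prove the rigidity statement behind both results, which says that the curve in characteristic $p$ determines its lifting to characteristic zero along with the Hecke correspondence $T_p$.
\end{enumerate}
The next three subsections take these up in turn. We write $k=\overline\FF_p$, and $B(N)$ for the quotient of the normalizer of $\Gamma_0(N)$ in $\mathrm{PSL}_2(\RR)$ by the image of $\Gamma_0(N)$. The elements of $B(N)$ are the \emph{modular} automorphisms of $X_0(N)$.

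\subsection{Automorphisms at primes of good reduction}
Suppose that $X_0(N)$ has genus at least $2$. Over $\CC$ its automorphism group is $B(N)$ unless $N=37$, $63$ or $108$. This is due to Ogg \cite{ogg:aut} for squarefree $N$ and to Kenku and Momose \cite{km} in general, with levels $63$ and $108$ settled by Elkies \cite{elkies} and Harrison \cite{harrison}. The starting point of that work is that the endomorphisms of $J_0(N)$ are known, so that an automorphism can be compared with the Hecke operators. Over $k$ the Jacobian has more endomorphisms, and this comparison is lost.

New automorphisms do appear. The Mathieu group $M_{11}$ acts on $X(11)$ in characteristic $3$ \cite{adler}. The curves $X(N)$, which have very large automorphism groups to begin with, were studied by Ritzenthaler \cite{ritzenthaler} and by Bending, Camina and Guralnick \cite{bcg}. For $X_0(N)$, Kontogeorgis and Yang \cite{ky} treated the finitely many hyperelliptic levels, and found extra automorphisms there too. For a fixed $N$ only finitely many $p$ are exceptional, because the automorphism scheme is finite over $\ZZ[1/N]$. But we know of no earlier result that covers infinitely many $X_0(N)$ in one fixed characteristic.

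\begin{thmA}[see Section \ref{fieldsec}]\label{thmA}
Let $p$ be a prime not dividing $N$. Then $\Aut X_0(N)_k=B(N)$ in each of the following cases.
\begin{enumerate}
\item $p<N^{1-\eps}$ and $N>N_0(\eps)$, where $\eps>0$ is arbitrary and $N_0(\eps)$ is effectively computable.
\item $N$ is prime and $N>1200p$.
\end{enumerate}
In particular, for every prime $p$, including $2$ and $3$, only finitely many of the curves $X_0(N)_k$ with $p\nmid N$ have a non-modular automorphism.
\end{thmA}

We do not determine the full automorphism group when $p\ge N^{1-\eps}$, outside case (2). The obstacle is explained at the end of the paper.

\subsection{Automorphisms that respect the supersingular points}
The next result is uniform in $p$. Let $\Sigma\subset X_0(N)(k)$ be the set of supersingular points.

\begin{thmA}[see Section \ref{sssec}]\label{thmB}
Let $N>16900$, and let $p\ge5$ be any prime not dividing $N$. Then
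$$\Aut\big(X_0(N)_k\setminus\Sigma\big)=B(N)\qquad\text{and}\qquad \Aut X_0(Np)_k=B(Np).$$
\end{thmA}

Here $X_0(Np)_k$ is the special fiber of the Deligne--Rapoport model. We prove a little more: when $p$ and $N$ are both large, a non-modular automorphism has to move about a third of $\Sigma$ out of $\Sigma$, or more (Proposition \ref{moved}).

\subsection{Rigidity of the Frobenius correspondence}
Let $X$ be a curve of genus $g\ge 2$ over $\FF_p$, and let $\Pi$ and $\Pi'$ be the graph of Frobenius and its transpose. The problem of lifting two copies of $X$ together with the divisor $\Pi+\Pi'$ on their product was introduced and studied by Ihara \cite{ihara:diff,ihara:lift}, who also attached a differential to each lifting. We take both the problem and the differential from him. The Eichler--Shimura relation says that $T_p$ gives such a lifting of $X_0(N)$.

A lifting may smooth some of the nodes of $\Pi+\Pi'$. Theorem \ref{rigid} says that two liftings are isomorphic if, between them, they smooth fewer than
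$$\Big(\frac{4p}{3}-2\Big)(g-1)$$
nodes. The proof takes the Wronskian of Ihara's differential with a second differential that measures the difference between the liftings. The Hecke lifting smooths only the supersingular nodes, of which there are about $(p-1)(g-1)$. So for $p\ge5$ there is room to spare, and we never need to know what an automorphism does to the cusps or to the elliptic points. For $p=2,3$ a gonality bound replaces the Wronskian.

When $p<N^{1-\eps}$, nearly all points of $X_0(N)$ over $\FF_{p^2}$ are supersingular. Rigidity then shows that every automorphism defined over $\FF_{p^2}$ lifts to characteristic zero. We finish by counting points on the quotient by the full automorphism group, which shows that there are no other automorphisms.

{\bf Wayfinding:} Section \ref{setupsec} collects the standard facts that we use. Section \ref{liftsec} proves the rigidity theorem, and Section \ref{sssec} deduces Theorem \ref{thmB}. Section \ref{countsec} bounds the number of ordinary points over $\FF_{p^2}$. Section \ref{fieldsec} treats fields of definition and proves Theorem \ref{thmA}.

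\section{Notation and setup}\label{setupsec}

\subsection{Curves over $\FF_p$}
Let $W$ be the ring of Witt vectors of $k$, and put $W_n=W/p^nW$. Let $X$ be a smooth projective connected curve over $k$ of genus $g\ge2$, with a given model over $\FF_p$. Write $\Omega$ and $T$ for its cotangent and tangent sheaves, and $F\colon X\to X$ for the $k$-linear Frobenius morphism of degree $p$. Thus $F^*k(X)=k(X)^p$ and $F^*\Omega\cong\Omega^{\otimes p}$. Put
$$Z=X(\FF_{p^2})=\Fix(F^2),\qquad \xi=\#Z-(p-1)(g-1).$$

Let $G=\Aut X$, a finite group. For $u\in G$, the Galois conjugate $u^\sigma$ is characterized by $u^\sigma F=Fu$. The automorphisms defined over $\FF_{p^2}$ form the subgroup $G_0=\{u: u^{\sigma^2}=u\}$. We will use the identity
\begin{equation}\label{twist}
u^{-1}F^2u=wF^2,\qquad\text{where } w=u^{-1}u^{\sigma^2}\in G.
\end{equation}
By the Lefschetz formula, an element of $G$ other than $1$ has at most $2g+2$ fixed points.

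\subsection{The modular curve}\label{modularfacts}
For $p\nmid N$, let $\XX$ be the smooth projective model of $X_0(N)$ over $W$. Let $\mu\ge N$ be the index of $\Gamma_0(N)$, let $c$ be the number of cusps, and let $\nu_2,\nu_3$ be the numbers of elliptic points. The genus formula reads
\begin{equation}\label{genus}
g-1=\frac{\mu}{12}-\kappa,\qquad \kappa=\frac{\nu_2}{4}+\frac{\nu_3}{3}+\frac c2 .
\end{equation}
We have $\nu_2,\nu_3\le2^{\omega(N)}\le c$, where $\omega(N)$ is the number of prime factors of $N$. The ratio $\mu/c$ is multiplicative in $N$. It equals $\ell^j$ for $N=\ell^{2j}$ and $\ell^j(\ell+1)/2$ for $N=\ell^{2j+1}$. Hence
\begin{equation}\label{kappa}
c\le\frac{\mu}{\sqrt N}\qquad\text{and}\qquad\kappa\le\frac{13}{\sqrt N}\cdot\frac{\mu}{12}.
\end{equation}

Let $\YY$ be the coarse moduli scheme $X_0(Np)$ over $W$, and let $X=\XX_k$. By Deligne and Rapoport \cite[V.1 and VI.6.9]{dr}, $\YY$ is integral and flat over $W$, and $\YY_k$ consists of two copies of $X$ crossing transversally at the supersingular points. The two degeneracy maps give a finite morphism $\YY\to\XX\times_W\XX$, which restricts to $(1,F)$ on one copy and to $(F,1)$ on the other.

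So $X_0(Np)$ has genus $2g-1+\#\Sigma$, and \eqref{genus} at levels $N$ and $Np$ gives
$$\#\Sigma=\frac{(p-1)\mu}{12}+\frac{\nu_2}{4}\Big(1-\Big(\frac{-4}{p}\Big)\Big)+\frac{\nu_3}{3}\Big(1-\Big(\frac{-3}{p}\Big)\Big).$$
For $N>1$ we have $\kappa\ge1$, and therefore
\begin{equation}\label{ss}
(p-1)g\ \le\ \#\Sigma\ \le\ (p-1)(g-1)+(p+1)\kappa-c .
\end{equation}
Finally $\Sigma\subset Z$, because a supersingular elliptic curve has a model over $\FF_{p^2}$ whose Frobenius is an integer \cite{ogg:hyp}.

\subsection{Modular automorphisms}\label{modaut}
The automorphism scheme of a stable curve is finite and unramified over the base \cite[Theorem 1.11]{dm}. So for a stable curve over $W$, every automorphism of the geometric generic fiber extends over $W$ and is determined by its reduction. In this way $B(N)\subset\Aut X_0(N)_k$ whenever $g\ge2$. By \cite{km,harrison},
\begin{equation}\label{charzero}
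\Aut_W\XX=B(N)\qquad\text{if } g\ge2 \text{ and } N\ne37,63,108.
\end{equation}

Let $h$ be the largest divisor of $24$ with $h^2\mid N$, and put $N'=N/h^2$. The normalizer of $\Gamma_0(N)$ is the group generated by $\Gamma_0(N')$ and its Atkin--Lehner matrices, conjugated by $z\mapsto hz$ \cite[\S3]{cn}. The map $z\mapsto hz$ induces
$$\pi\colon X_0(N)\to X_0(N'),\qquad (E,C)\mapsto\big(E/C[h],\,C[N/h]/C[h]\big).$$
This map is defined over $\ZZ[1/N]$ and is separable modulo $p$. Its degree is the ratio of the indices, which is at most $2h^2\le1152$. We conclude that
\begin{equation}\label{orderB}
\#B(N)=2^{\omega(N')}\deg\pi ,
\end{equation}
and that for each $v\in B(N)$ there is an Atkin--Lehner involution $w_Q$ of $X_0(N')$, possibly trivial, with
\begin{equation}\label{descend}
\pi v=w_Q\pi .
\end{equation}
This identity persists modulo $p$. Since $\pi$ and $w_Q$ are given by isogenies, it shows that $B(N)$ preserves~$\Sigma$.

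\section{Liftings of the Frobenius correspondence}\label{liftsec}

Until Subsection \ref{heckesec}, $X$ is any curve of genus $g\ge2$ with a model over $\FF_p$.

\subsection{Liftings}
Put $\Pi=\{(x,Fx)\}$ and $\Pi'=\{(Fy,y)\}$ in $X\times X$. These curves meet at the points $(x,Fx)$ with $x\in Z$. They do so transversally, since $dF=0$.

\begin{defn}
A \emph{lifting} over $A=W_n$ or $A=W$ is a triple $\LL=(\XX_1,\XX_2,\DD)$. Here each $\XX_i$ is a smooth proper curve over $A$ whose special fiber is identified with $X$, and $\DD\subset\XX_1\times_A\XX_2$ is a relative effective Cartier divisor with special fiber $\Pi+\Pi'$. An \emph{isomorphism} of liftings is a pair of isomorphisms of curves that reduce to the identity of $X$ and match the divisors.
\end{defn}

Over $W_n$, the scheme $\DD$ has the same underlying space as $\Pi+\Pi'$. Its open subscheme supported on $\Pi\setminus\Pi'$ is flat over $W_n$. It projects isomorphically onto $\XX_1\setminus Z$, because it does so modulo $p$. It is therefore the graph of a morphism $\varphi$. The same holds for $\Pi'$, and we get two lifts of $F$:
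$$\varphi\colon\XX_1\setminus Z\to\XX_2,\qquad\psi\colon\XX_2\setminus Z\to\XX_1 .$$

\begin{defn}
Let $S\subset Z$. A lifting over $W_n$ is \emph{regular outside $S$} if $\varphi$ extends to $\XX_1\setminus S$ and $\psi$ extends to $\XX_2\setminus F(S)$. A lifting over $W$ is regular outside $S$ if all its reductions are.
\end{defn}

Every lifting is regular outside $Z$. Here is the rigidity theorem.

\begin{thm}\label{rigid}
Let $S\subset Z$, and assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{conda} $3\,\#S<(2p-3)(2g-2)$;
\item\label{condb} $2(p^2+1)\,\xi<\#Z$.
\end{enumerate}
Then any two liftings over $W$ that are regular outside $S$ are isomorphic.
\end{thm}

The proof needs three lemmas.

\subsection{Poles at the nodes}
For each $x\in X$, fix a local parameter $t$ at $Fx$. Then $F^*t=s^p$ for a local parameter $s$ at $x$. Given a lifting, let $\tilde s$ and $\tilde t$ be lifts of $s$ and $t$ to $\XX_1$ and $\XX_2$.

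Suppose that two lifts $\varphi,\varphi_1$ of $F$ over $W_{n+1}$, with $n\ge1$, are defined on an open set and agree modulo $p^n$. Then $\varphi_1^*-\varphi^*=p^n\delta$ for a derivation $\delta$, that is, for a section of $F^*T$. In coordinates,
\begin{equation}\label{delta}
\delta=b\,F^*\partial_t,\qquad\text{where }\ \varphi_1^*\tilde t-\varphi^*\tilde t=p^nb,\quad b\in k(X).
\end{equation}

\begin{lemma}\label{pole}
Let $\LL$ be a lifting over $W_{n+1}$, and let $H$ be a local equation of $\DD$ at $(x,Fx)$. Let $\varphi_1$ be a morphism to $\XX_2$ from a punctured neighborhood of $x$ in $\XX_1$, congruent to $\varphi$ modulo $p^n$. Suppose that $(1,\varphi_1)^*H=p^nr$, where $r\in k(X)$ is regular at $x$. Then the function $b$ of \eqref{delta} has at most a simple pole at $x$.
\end{lemma}

\begin{proof}
Let $\bar H$ be the reduction of $H$. Since $(1,\varphi)^*H=0$, Taylor's formula gives $r=b\cdot(\partial_t\bar H)|_\Pi$. Now $\bar H=(t-s^p)e$, where $e$ is a local equation of $\Pi'$, so $(\partial_t\bar H)|_\Pi=e|_\Pi$. By transversality this function vanishes to order at most $1$ at $x$.
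\end{proof}

\subsection{Ihara's differential}
Let $V_S$ be the space of rational sections of $F^*T\otimes\Omega$ that are regular outside $S$ and that, at each $x\in S$, have the form
\begin{equation}\label{shape}
(\lambda s^{-2}+\text{regular})\ ds\otimes F^*\partial_t,\qquad\lambda\in k .
\end{equation}
Note that there is no term in $s^{-1}$. The derivative of a function with at most a simple pole has this shape.

For a lifting over $W_2$, the map $d\varphi\colon\varphi^*\Omega_{\XX_2}\to\Omega_{\XX_1}$ vanishes modulo $p$. Dividing it by $p$ gives a rational section $\eta$ of $F^*T\otimes\Omega$. Up to normalization, this is the reciprocal of the differential of degree $p-1$ in \cite{ihara:diff}.

\begin{lemma}\label{eta}
If the lifting is regular outside $S$, then $\eta\in V_S$. At each $x$ we have
$$\eta=(s^{p-1}ds+da)\otimes F^*\partial_t$$
for some $a\in k(X)$. The form $s^{p-1}ds+da$ is not exact; in particular $\eta\ne0$.
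\end{lemma}

\begin{proof}
Write $\varphi^*\tilde t=\tilde s^p+pa$, and differentiate to get the formula. The section $\eta$ is regular wherever $\varphi$ is. Since $\tilde t$ is an \'etale coordinate, there is a lift $\varphi_1$ of $F$, defined on a full neighborhood of $x$, with $\varphi_1^*\tilde t=\tilde s^p$. The function $(1,\varphi_1)^*H$ is regular at $x$ and vanishes modulo $p$. By Lemma \ref{pole}, $a$ has at most a simple pole at $x$, so $\eta\in V_S$. Finally $s^{p-1}ds$ is not exact, since the derivative of a Laurent series in $s$ has no term in $s^{p-1}$.
\end{proof}

\begin{lemma}\label{wronskian}
Assume \ref{conda} or \ref{condb}. If $\theta_1,\theta_2\in V_S$ and $\theta_1\ne0$, then $\theta_2/\theta_1\in k(X)^p$.
\end{lemma}

\begin{proof}
Assume \ref{conda}. Consider the rational section
$$\theta_1^{\otimes2}\otimes d(\theta_2/\theta_1)\qquad\text{of}\qquad(F^*T)^{\otimes2}\otimes\Omega^{\otimes3}.$$
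If $\theta_i=f_i\,ds\otimes F^*\partial_t$, then its coefficient is the Wronskian $f_1f_2'-f_2f_1'$, which is regular outside $S$. At a point of $S$, write $f_i=\lambda_is^{-2}+r_i$ as in \eqref{shape}. The terms in $s^{-5}$ cancel, leaving
$$f_1f_2'-f_2f_1'=2(\lambda_1r_2-\lambda_2r_1)s^{-3}+(\lambda_1r_2'-\lambda_2r_1')s^{-2}+(r_1r_2'-r_2r_1').$$
So we have a global section of a line bundle of degree $3\,\#S-(2p-3)(2g-2)<0$. It vanishes. Hence $d(\theta_2/\theta_1)=0$, which is the claim.

Assume \ref{condb}. Both $\theta_i$ are global sections of $\Omega^{\otimes(1-p)}(2Z)$, a line bundle of degree $2\xi$ defined over $\FF_p$. If it had two independent sections, it would have two defined over $\FF_p$. Their ratio would be a nonconstant map $X\to\PP^1$ over $\FF_p$ of degree at most $2\xi$. Counting points over $\FF_{p^2}$ as Ogg does in \cite{ogg:hyp}, we would get $\#Z\le2\xi(p^2+1)$, which is false. So $\theta_2/\theta_1$ lies in $k=k^p$.
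\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\LL$ and $\LL'$ be the two liftings. They agree over $W_1=k$. We show that an isomorphism over $W_n$ extends to one over $W_{n+1}$. This suffices, since a compatible system of isomorphisms between proper schemes is algebraic by Grothendieck's existence theorem. Work over $W_{n+1}$ from now on.

\emph{Step 1: measuring the difference.} Let $U\subset X$ be an affine open set. By smoothness, the given isomorphisms modulo $p^n$ extend to isomorphisms
$$\alpha\colon\XX_1|_U\to\XX_1'|_U,\qquad\beta\colon\XX_2|_{F(U)}\to\XX_2'|_{F(U)},$$
and the choices form torsors under $T(U)$ and $T(F(U))$. Put $\varphi_1=\beta^{-1}\varphi'\alpha$, and define $\delta$ by \eqref{delta}. It is regular on $U\setminus S$.

Let $x\in U\cap S$. The divisor $(\alpha\times\beta)^{-1}\DD'$ agrees with $\DD$ modulo $p^n$, so near $(x,Fx)$ it has an equation $H-p^n\rho$ with $\rho$ regular. This equation vanishes on the graph of $\varphi_1$, so $(1,\varphi_1)^*H=p^n\rho|_\Pi$. By Lemma \ref{pole}, $\delta$ has at most a simple pole at $x$.

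Changing $\alpha$ does not change $\delta$, because $dF=0$. Changing $\beta$ by a vector field $v$ changes $\delta$ by $\pm F^*v$.

\emph{Step 2: a global section.} Put $\theta=db\otimes F^*\partial_t$. This does not depend on the coordinate $t$, because another coordinate multiplies $F^*\partial_t$ by a $p$th power. It does not depend on $\alpha$ or $\beta$, because other choices add a $p$th power to $b$. So the various $U$ define a single rational section $\theta$ of $F^*T\otimes\Omega$, and $\theta\in V_S$ by Step 1.

\emph{Step 3: the section vanishes.} Let $\eta$ be the differential of $\LL$. By Lemmas \ref{eta} and \ref{wronskian}, we have $\theta=f^p\eta$ for some $f\in k(X)$. If $f\ne0$, then $s^{p-1}ds+da=d(b/f^p)$ is exact, contrary to Lemma \ref{eta}. So $\theta=0$.

\emph{Step 4: gluing.} Now $b$ is a $p$th power, so $\delta=F^*v$ for a unique rational vector field $v$. The poles of $F^*v$ have order divisible by $p$, and those of $\delta$ on $U$ are at most simple. Hence $v$ is regular on $F(U)$. There is therefore exactly one choice of $\beta$ for which $\delta=0$. By uniqueness these choices glue to an isomorphism $\beta\colon\XX_2\to\XX_2'$. It satisfies $\beta\varphi=\varphi'\alpha$ for \emph{every} local choice of $\alpha$.

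Exchange the two factors, and replace $S$ by $F(S)$, which has the same size. The same argument gives a global $\alpha\colon\XX_1\to\XX_1'$ with $\alpha\psi=\psi'\beta$ for every local choice of $\beta$. For these global $\alpha$ and $\beta$, the divisors $\DD$ and $(\alpha\times\beta)^{-1}\DD'$ agree away from the nodes. The structure sheaf of each is a successive extension of copies of $\OO_{\Pi+\Pi'}$, so it has no nonzero section with finite support. Thus each divisor contains the other, and $(\alpha,\beta)$ is the required isomorphism.
\end{proof}

\subsection{The Hecke lifting}\label{heckesec}
For the rest of the paper, $X=X_0(N)_k$ with $p\nmid N$, $g\ge2$ and $N\ne37,63,108$.

Let $\DD$ be the pushforward of the cycle $[\YY]$ to $\XX\times_W\XX$. This is a horizontal divisor on a regular scheme, hence a relative effective Cartier divisor. Its special fiber is $\Pi+\Pi'$ by Subsection \ref{modularfacts}. So $\LL=(\XX,\XX,\DD)$ is a lifting.

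It is regular outside $\Sigma$. Indeed, remove the supersingular points from $\YY_{W_n}$. What remains has two connected components. One maps isomorphically onto $\XX_{W_n}\setminus\Sigma$ by the first degeneracy map and the other by the second, since this is true modulo $p$. As $\YY$ maps into $\DD$, these components give the extensions of $\varphi$ and $\psi$.

\begin{cor}\label{liftaut}
Let $u\in G_0$. Then $u\in B(N)$ if either
$$3\,\#(\Sigma\cup u^{-1}\Sigma)<(2p-3)(2g-2)\qquad\text{or}\qquad30\,\xi<p(g-1).$$
\end{cor}

\begin{proof}
We have $u^\sigma F=Fu$ and $uF=Fu^\sigma$, so $u\times u^\sigma$ preserves both $\Pi$ and $\Pi'$. Let $\LL'$ be the triple $(\XX,\XX,\DD)$ again, but identify $X$ with the two special fibers by means of $u$ and $u^\sigma$. This is a lifting, regular outside $u^{-1}\Sigma$. The first component of an isomorphism $\LL\to\LL'$ is an automorphism of $\XX$ that reduces to $u$. By \eqref{charzero}, it is enough to check the hypothesis of Theorem \ref{rigid}.

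The first inequality is \ref{conda} for $S=\Sigma\cup u^{-1}\Sigma$. Assume the second, and take $S=Z$. If $p\ge5$, then
$$3\,\#Z<\Big(3(p-1)+\frac p{10}\Big)(g-1)\le(4p-6)(g-1),$$
which is \ref{conda}. If $p=2$ or $3$, then $2(p^2+1)p/30\le p-1$. So $2(p^2+1)\xi<(p-1)(g-1)\le\#Z$ by \eqref{ss}, which is \ref{condb}.
\end{proof}

\section{Automorphisms and the supersingular points}\label{sssec}

\begin{prop}\label{moved}
Let $p\ge5$, and suppose that $u\in G$ sends exactly $d$ points of $\Sigma$ outside $\Sigma$. If
$$3d+3(p+1)\kappa<(p-3)(g-1),$$
then $u\in B(N)$.
\end{prop}

\begin{proof}
Let $w=u^{-1}u^{\sigma^2}$. If $x$ and $ux$ are both supersingular, then $F^2$ fixes both, and $wx=x$ by \eqref{twist}. By \eqref{ss}, the number of such $x$ exceeds
$$(p-1)g-\frac{(p-3)g}{3}=\frac{2pg}{3}>2g+2 .$$
So $w=1$, that is, $u\in G_0$. Using \eqref{ss} again,
$$3\,\#(\Sigma\cup u^{-1}\Sigma)\le3(p-1)(g-1)+3(p+1)\kappa+3d<(4p-6)(g-1),$$
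and Corollary \ref{liftaut} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $N>130^2$, \eqref{kappa} gives $10\kappa<\mu/12$, so $9\kappa<g-1$. For $p\ge5$ we have $3(p+1)\le9(p-3)$. So Proposition \ref{moved} applies with $d=0$, and the stabilizer of $\Sigma$ in $G$ is $B(N)$. This stabilizer is $\Aut(X\setminus\Sigma)$.

The curve $\YY$ is stable, so $B(Np)$ embeds in $\Aut\YY_k$. Since $p\ge5$, the levels $N$ and $Np$ have the same $h$ and the same $\deg\pi$, and \eqref{orderB} gives $\#B(Np)=2\,\#B(N)$. It remains to show that $\#\Aut\YY_k\le2\,\#B(N)$.

The automorphisms that preserve both components form a subgroup of index at most $2$. Such an automorphism permutes the nodes, so its restriction to the first component lies in $B(N)$. If this restriction is trivial, then the restriction to the second component fixes $\#\Sigma>2g+2$ points, and is trivial too. So the subgroup embeds in $B(N)$.
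\end{proof}

\begin{remark}
The size of $N$ was used only through $\mu>120\kappa$ and \eqref{charzero}. For prime $N$ we have $\mu=N+1$ and $\kappa\le13/6$, so Theorem \ref{thmB} holds for all primes $N\ge263$.
\end{remark}

\section{Ordinary points over $\FF_{p^2}$}\label{countsec}

For $M$ prime to $p$, let $R(M)$ be the number of points of $X_0(M)(\FF_{p^2})$ that are neither cusps nor supersingular. By \eqref{ss},
\begin{equation}\label{xi}
\xi\le(p+1)\kappa+R(N).
\end{equation}

\begin{prop}\label{count}
\leavevmode
\begin{enumerate}
\item For every $\eps>0$ we have $R(M)\ll_\eps p^2(pM)^\eps$, with an effective constant.
\item If $M$ is prime and $M>2p$, then $R(M)\le2(p^2-1)$.
\end{enumerate}
\end{prop}

This is a familiar kind of estimate for the elliptic terms in the Eichler--Selberg trace formula. We give a direct proof, starting with an elementary count. Write $v_\ell$ for the valuation at a prime $\ell$.

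\begin{lemma}\label{roots}
A monic quadratic $P\in\ZZ[x]$ of discriminant $D\ne0$ has at most $2\ell^{\lfloor\min(j,v_\ell(D))/2\rfloor}$ roots modulo $\ell^j$.
\end{lemma}

\begin{proof}
Let $x_0$ be a root, and put $z=P'(x_0)$. Then $D\equiv z^2\pmod{\ell^j}$, and $x_0+y$ is a root exactly when $\ell^j\mid y(y+z)$. If $2v_\ell(z)\ge j$, then $v_\ell(D)\ge j$, and the condition forces $2v_\ell(y)\ge j$. This leaves $\ell^{\lfloor j/2\rfloor}$ values of $y$. Otherwise $v_\ell(D)=2v_\ell(z)<j$. One of $y$ and $y+z$ has valuation at most $v_\ell(z)$, so the other has valuation at least $j-v_\ell(z)$. This leaves at most $2\ell^{v_\ell(z)}$ values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Let $(E,C)$ be an ordinary point fixed by $F^2$. Compose the $p^2$-Frobenius isogeny with an isomorphism $(E^{(p^2)},C^{(p^2)})\cong(E,C)$. This gives $\phi\in\End E$ of degree $p^2$, with connected kernel, such that $\phi C=C$. Since $E$ is ordinary, $\phi\ne\pm p$. So if $a$ is the trace of $\phi$, then $\Delta=4p^2-a^2$ is positive.

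(1) Let $f$ be the index of $\ZZ[\phi]$ in the quadratic order $\End E=\ZZ[\vartheta]$, whose discriminant is $-\Delta/f^2$. By Deuring's theory, the number of curves $E$ with this endomorphism ring is at most its class number, which is $O(f^{-1}p\log 2p)$. Given $E$ and $a$, there are at most two choices of $\phi$.

We next count the possible $C$. Let $\ell^j$ exactly divide $M$. The Tate module $T_\ell E$ is free of rank one over $\ZZ_\ell[\vartheta]$, and $\phi\in\ZZ\pm f\vartheta$. A primitive vector $x+y\vartheta$ spans a $\phi$-stable line modulo $\ell^j$ exactly when
$$f\cdot\mathrm{Nm}(x+y\vartheta)\equiv0\pmod{\ell^j}.$$
Put $i=v_\ell(f)$. If $i\ge j$, there are at most $2\ell^i$ lines in all. If $i<j$, then $y$ is a unit and we may take $y=1$. Then $x$ is a root, modulo $\ell^{j-i}$, of a monic quadratic of discriminant $-\Delta/f^2$. In both cases Lemma \ref{roots} leaves at most $2\ell^{i}\ell^{\lfloor\min(j,v_\ell(\Delta))/2\rfloor}$ lines. So there are at most $2^{\omega(M)}f\,r(a)$ choices of $C$, where $r(a)^2$ is the largest square dividing both $M$ and $\Delta$.

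For each $a$, the number of possible $f$ is at most the number of divisors of $\Delta$. The divisor bound now gives
$$R(M)\ll_\eps p\,(pM)^{\eps/2}\sum_{|a|<2p}r(a).$$
Let $r^2\mid M$ with $r\le2p$. Then $r$ is prime to $p$, and by Lemma \ref{roots} the congruence $a^2\equiv4p^2\pmod{r^2}$ has at most $4\cdot2^{\omega(r)}$ solutions. The integers $a$ with $r(a)=r$ therefore contribute at most
$$r\cdot4\cdot2^{\omega(r)}\Big(\frac{4p}{r^2}+1\Big)\le24p\cdot2^{\omega(M)}$$
to the sum. Summing over $r$ proves (1).

(2) There are at most $p^2-1$ ordinary $j$-invariants in $\FF_{p^2}$. For each, choose $E/\FF_{p^2}$, with Frobenius $\phi_0$. The points of $X_0(M)$ above it are the orbits of $\Aut E_k$ on the lines in $E[M]$. The number of orbits stable under $\phi_0$ is the average, over $\gamma\in\Aut E_k$, of the number of lines stable under $\phi=\gamma\phi_0$. If $\phi$ were a scalar on $E[M]$, then $M^2$ would divide $\Delta$, and $0<\Delta\le4p^2$. So each $\phi$ has at most two stable lines.
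\end{proof}

\section{The field of definition of an automorphism}\label{fieldsec}

\subsection{The index of $G_0$ is at most two}

\begin{prop}\label{index}
If $g-1>25p\,\#G_0$, then $[G:G_0]\le2$.
\end{prop}

\begin{proof}
Put $m=[G:G_0]$. The quotient $Y=X/G$ is defined over $\FF_p$, and its genus $g_Y$ satisfies $g_Y-1\le(g-1)/\#G$. Above each point of $Y(\FF_{p^2})$ there are exactly $\#G$ pairs $(x,w)\in X(k)\times G$ with $wF^2x=x$. Hence
$$\#G\cdot\#Y(\FF_{p^2})=\sum_{w\in G}\#\Fix(wF^2).$$
The $m$ cosets $G_0u$ give $m$ different elements $w=u^{-1}u^{\sigma^2}$, and for each of them $\Fix(wF^2)=u^{-1}Z$ by \eqref{twist}. So $\#Z\le\#G_0\cdot\#Y(\FF_{p^2})$. Any bound $\#Y(\FF_{p^2})\le A_1(g_Y-1)+A_0$ with $A_1\ge0$ therefore gives
\begin{equation}\label{quot}
(p-1)(g-1)\le\#Z\le\frac{A_1}{m}(g-1)+A_0\,\#G_0 .
\end{equation}

Suppose that $m\ge3$. If $p\ge5$, use the Weil bound, for which $A_1=2p$ and $A_0=(p+1)^2$. Then \eqref{quot} gives
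$$g-1\le\frac{3(p+1)^2}{p-3}\,\#G_0\le11p\,\#G_0,$$
a contradiction.

For $p=2,3$ we sharpen the Weil bound by the method of Ihara \cite{ihara:points} and Serre \cite{serre}. Let $pe^{\pm i\theta_j}$, for $1\le j\le g_Y$, be the eigenvalues of Frobenius for $Y/\FF_{p^2}$, and put $n=\#Y(\FF_{p^2})$. Since $n\le\#Y(\FF_{p^4})$,
$$0\le\sum_j(1+2\cos\theta_j)^2=\sum_j(3+4\cos\theta_j+2\cos2\theta_j)\le3g_Y+\frac{2(p^2+1-n)}{p}+\frac{p^4+1-n}{p^2}.$$
Equivalently,
$$(2p+1)\,n\le3p^2(g_Y-1)+(p^2+p+1)^2 .$$
So we may take $(A_1,A_0)=(12/5,49/5)$ for $p=2$ and $(27/7,169/7)$ for $p=3$. Then \eqref{quot} gives $g-1\le49\,\#G_0$ and $g-1\le34\,\#G_0$ respectively, again a contradiction.
\end{proof}

\subsection{The index is not two}
Here we use that $X$ is defined over $\FF_p$, and not only over $\FF_{p^2}$. Recall $N'$ and $\pi$ from Subsection \ref{modaut}, and let $g'$, $c'$, $\kappa'$ be the invariants of $X_0(N')$.

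\begin{prop}\label{nottwo}
Suppose that $G_0\subset B(N)$ and $[G:G_0]=2$. Then $N'\ne N$, and
$$\#Z\le1152\,\big(2\kappa'+c'+R(N')\big).$$
\end{prop}

\begin{proof}
Take $u\in G\setminus G_0$. Since $\sigma$ preserves $G_0$, it preserves the other coset, so $u^\sigma=uv$ with $v\in G_0$. Then $w=u^{-1}u^{\sigma^2}=vv^\sigma$, and $w\ne1$. By \eqref{descend} we have $\pi v=w_Q\pi$ for some $Q$. Both $\pi$ and $w_Q$ are defined over $\FF_p$, so $\pi v^\sigma=w_Q\pi$ as well. Therefore
$$\pi w=w_Q^2\pi=\pi .$$
In particular $\deg\pi>1$, and $N'\ne N$.

By \eqref{twist}, the map $wF^2$ has $\#Z$ fixed points. They all map under $\pi$ to $X_0(N')(\FF_{p^2})$. So at most $(c'+R(N'))\deg\pi$ of them lie outside $\Sigma$. Those in $\Sigma$ are fixed by $F^2$, hence by $w$, and so $\pi$ is ramified at them. By the Hurwitz formula and \eqref{genus}, their number is at most
$$(2g-2)-(2g'-2)\deg\pi=2\kappa'\deg\pi-2\kappa .$$
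Add the two counts, and use $\deg\pi\le1152$.
\end{proof}

\subsection{The full automorphism group}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) Fix $\eps$ and let $N\to\infty$. All the estimates below are effective and uniform in $p<N^{1-\eps}$. By \eqref{genus} and \eqref{kappa}, we have $g\sim\mu/12\ge N/12$ and $\kappa=o(g)$. Since $N/576\le N'\le N$, we also have $\kappa',c'=o(g)$. By Proposition \ref{count}, both $R(N)$ and $R(N')$ are $O_\eps(p^2N^{\eps/2})$, which is $o(pg)$.

Now \eqref{xi} gives $\xi=o(pg)$, so $G_0\subset B(N)$ for large $N$ by Corollary \ref{liftaut}. By \eqref{orderB} we then have $p\,\#G_0\le1152p\cdot2^{\omega(N)}=o(g)$, so $[G:G_0]\le2$ by Proposition \ref{index}. If the index were $2$, Proposition \ref{nottwo} would give $\#Z=o(pg)$, whereas $\#Z\ge(p-1)g$ by \eqref{ss}. Hence $G=G_0\subset B(N)\subset G$.

(2) Here $\kappa\le13/6$, so $g-1\ge(N-25)/12>98p$. By \eqref{xi} and Proposition \ref{count},
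$$30\,\xi\le65(p+1)+60(p^2-1)\le94p^2<p(g-1).$$
So $G_0\subset B(N)=\{1,w_N\}$ by Corollary \ref{liftaut}. Since $g-1>50p$, Proposition \ref{index} gives $[G:G_0]\le2$. Since $N'=N$, Proposition \ref{nottwo} excludes index $2$.
\end{proof}

\begin{remark}
This argument cannot go much beyond $p=N$. It rests on the fact that most points of $Z$ are supersingular. When $p$ is much larger than $g$, the Weil bound shows that $\#Z$ is close to $p^2$, while $\#\Sigma$ is only about $pg$. We then see no reason for $\Sigma$ and $u^{-1}\Sigma$ to meet.
\end{remark}

\begin{question}
Are there only finitely many pairs $(N,p)$, with $p\nmid N$ and $g\ge2$, for which $X_0(N)_k$ has an automorphism that does not lift to characteristic zero?
\end{question}

\end{document}
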